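\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bL}{\mathbf L}
\newcommand{\sym}{\mathfrak S}
\newcommand{\alt}{\mathfrak A}
\newcommand{\cent}[2]{\mathbf C_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf N_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf Z(#1)}

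\title[Almost $p$-rational characters in principal blocks]
{A short proof of the lower bound for almost $p$-rational characters in principal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15 (20C20)}

\begin{document}

\begin{abstract}
Let $p$ be a prime dividing the order of a finite group. Mar\'oti, Mart\'inez,
Schaeffer Fry and Vallejo proved that the principal $p$-block has at least
$\lceil 2\sqrt{p-1}\rceil$ almost $p$-rational irreducible characters of degree
prime to $p$, and determined when equality holds. We give a simpler proof of
their theorem, which assumes none of the earlier bounds of this shape.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite group $G$. We write $\sigma$ for the automorphism of
$\Q^{\rm ab}$ that raises each root of unity of $p$-power order to the power $1+p$
and is trivial on roots of unity of order prime to $p$. Its restriction to any
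cyclotomic field has $p$-power order. Let $B_0(G)$ be the principal $p$-block of
$G$, and put
\[
\X(G)=\{\chi\in\Irr(B_0(G)) : p\nmid\chi(1),\ \chi^\sigma=\chi\},
\qquad k_{0,\sigma}(B_0(G))=|\X(G)|.
\]
The members of $\X(G)$ are the almost $p$-rational characters of $p'$-degree in
$B_0(G)$; see \cite[\S1]{MMSV}.

H\'ethelyi and K\"ulshammer \cite{HK} showed that the class number $k(G)$ is at
least $2\sqrt{p-1}$ when $G$ is solvable of order divisible by $p$, and Mar\'oti
\cite{Mar} removed the solvability hypothesis. The same bound was then obtained
for characters of $p'$-degree \cite{MM}, for the almost $p$-rational ones among
them \cite{HMM}, for characters in the principal block \cite{HS}, and for those
of height zero \cite{HSV}. The following theorem of Mar\'oti, Mart\'inez,
Schaeffer Fry and Vallejo \cite{MMSV} contains all of these bounds. Our purpose
is to give it a simpler proof.

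\begin{thml}\label{A}
Let $G$ be a finite group and let $1<P\in\Syl_p(G)$. Then
\[
k_{0,\sigma}(B_0(G))\ge\lceil 2\sqrt{p-1}\rceil .
\]
Equality holds exactly when all of the following are true:
\begin{enumerate}
\item $\lceil 2\sqrt{p-1}\rceil=e+\frac{p-1}{e}$ for a divisor $e$ of $p-1$;
\item $P$ is cyclic;
\item $\norm GP/\Phi(P)\mathbf O_{p'}(\norm GP)$ is one of the Frobenius groups
$\mathsf C_p\rtimes\mathsf C_e$, $\mathsf C_p\rtimes\mathsf C_{(p-1)/e}$.
\end{enumerate}
\end{thml}

The proof in \cite{MMSV} goes through the analysis of coprime linear groups in
\cite{Mar}, and that of simple groups in \cite{HS,HSV}, a second time with
sharper constants. It also uses the inductive Alperin--McKay conditions for
cyclic blocks, block isomorphisms of character triples, an extension theorem for
characters of simple groups and, for $p\le3$, the main theorem of \cite{RSV}. We
need none of these, although we still use the classification of finite simple
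groups. Among more recent work, Chen \cite{Chen} recovers Theorem~\ref{A}
assuming the inductive Alperin--McKay--Navarro condition, and Fan \cite{Fan}
proves the H\'ethelyi--K\"ulshammer conjecture for arbitrary blocks.

We show by one induction that $|\X(G)|\ge2\sqrt{p-1}+1$ whenever $P$ is not
cyclic. In a minimal counterexample, $P$ lies in a minimal normal subgroup $N$.
If $N$ is abelian, an old inequality of Blichfeldt forces its rank to be less
than $2\sqrt p-2$. In that range, Collins's form of Jordan's theorem makes the
character degrees of $G/N$ too small for $G$ to be a counterexample. This
argument takes the place of all of \cite{Mar}. If $N$ is not abelian, we use the
next result.

\begin{thml}\label{B}
Let $S$ be a finite nonabelian simple group, $1<Q\in\Syl_p(S)$, and
$S\le A\le\Aut(S)$ with $p\nmid|A:S|$. Put $D=A/S\cent AQ$ and $a=k(D)$, and let
$s$ be the number of $A$-orbits on $\X(S)$.
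\begin{enumerate}
\item If $Q$ is not cyclic and $p\le3$, then $|\X(S)|>p$.
\item If $Q$ is not cyclic and $p\ge5$, then $a/t+t(s-1)\ge2\sqrt{p-1}+1$ for
every integer $t\ge1$.
\item If $Q$ is cyclic, then $s\ge2$ and $as^2\ge4(p-1)$.
\end{enumerate}
\end{thml}

For groups of Lie type we count unipotent and semisimple characters, as in
\cite{MM,HS,MMSV}. The idea of balancing the characters of $D$ against the
fusion caused by $D$ is present in \cite{HS,HST,MMSV}. Here the computations for
the separate families are replaced by one inequality for the relative Weyl group
(Lemma~\ref{weyl}), and the same balance also handles $N=S^t$.

Section~\ref{classes} proves the class number bound needed when $N$ is abelian,
and Section~\ref{blocks} gathers the block theory. Parts (i) and (ii) of
Theorem~\ref{B} occupy Section~\ref{simple}, and part (iii) is in
Section~\ref{cyclic}. Theorem~\ref{A} is deduced in Section~\ref{main}.

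\section{A bound on the number of conjugacy classes}\label{classes}

\subsection{The statement}
The goal of this section is the following.

\begin{thm}\label{affine}
Let $V$ be elementary abelian of order $p^n$ with $n\ge2$, and let $H\le\GL(V)$
have order prime to $p$. Then $k(V\rtimes H)\ge2\sqrt{p-1}+1$.
\end{thm}

We quote two results. The first is Collins's theorem \cite[Theorem A]{Col}: a
finite primitive subgroup $H$ of $\GL_n(\C)$ satisfies $|H:\zent H|\le(n+1)!$,
except that for $n=2,3,\dots,9,12$ the respective bounds are
\[
60,\ \ 360,\ \ 25920,\ \ 25920,\ \ 6531840,\ \ 1451520,\ \ 348364800,\ \ 4199040,\ \
448345497600.
\]
For $n\ge3$ each of these exceptional bounds is less than $36^{n-1}$. (Collins's
theorem is also among the tools applied to coprime linear groups in
\cite[\S2]{Fan}.) The second is the largest order $M(K)$ of a group with at most
$K$ classes, for $K\le11$. These values come from \cite{VV}, and those we need
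appear in Table~\ref{small}.

\subsection{Complex linear groups}
The first lemma is essentially due to Blichfeldt \cite{Bli}.

\begin{lem}\label{blich}
If $H\le\GL_n(\C)$ is finite, then $|H|\le(2n)^{k(H)-1}$.
\end{lem}

\begin{proof}
Let $\varphi$ be the natural character and let
$\psi=\prod_h(\varphi-\varphi(h)1_H)$, where $h$ runs over representatives of
the nonidentity classes. Then $\psi$ vanishes exactly on $H\setminus\{1\}$. Hence
$[\psi,1_H]=\psi(1)/|H|$ is a nonzero algebraic integer. All its conjugates have
absolute value at most $(2n)^{k(H)-1}/|H|$, so this number is at least $1$.
\end{proof}

Let $b(H)$ be the largest irreducible character degree of $H$. It does not
increase on passing to a subgroup.

\begin{lem}\label{degree}
Let $\beta\ge6$ and $n\le2\beta-2$. If $H\le\GL_n(\C)$ is finite, then
$b(H)\le\beta^{n-1}$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. For $2\le t\le n$, the
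inequality of arithmetic and geometric means gives
$t!\le((t+2)/2)^{t-1}\le\beta^{t-1}$.

If $H$ is reducible, it embeds in a direct product of two finite linear groups
whose degrees add up to $n$, so $b(H)\le\beta^{n-2}$. If $H$ is irreducible and
imprimitive, it embeds in $L\wr\sym_t$ with $t\ge2$ and $L\le\GL_{n/t}(\C)$
finite, so $b(H)\le t!\,b(L)^t\le\beta^{t-1}\beta^{n-t}$.

Let $H$ be primitive. Recall that $b(H)$ divides $|H:\zent H|$ and that
$b(H)^2\le|H:\zent H|$. If $n=2$, then $H/\zent H$ is $\alt_4$, $\sym_4$ or
$\alt_5$, so $b(H)\le6$. If $n\ge3$, then $(n+1)!\le(n!)^2$, and Collins's
theorem yields $b(H)\le\max\{n!,6^{n-1}\}\le\beta^{n-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{affine}}
Suppose that $k(VH)<2\sqrt{p-1}+1$, that is,
$k(VH)\le K:=\lceil2\sqrt{p-1}\rceil$. Let $c=k(H)$ and let $r$ be the number of
$H$-orbits on the nonzero vectors of $V$. Then
\[
c+r\le k(VH)\qquad\text{and}\qquad p^n-1\le r|H|.
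\]
Thus $M(K)\ge|VH|\ge p^2(p^2-1)/(K-1)$. Table~\ref{small} shows that this fails
for $p\le31$.

\begin{table}[ht]
\centering\footnotesize
$\begin{array}{c|ccccccccccc}
p&2&3&5&7&11&13&17&19&23&29&31\\ \hline
K&2&3&4&5&7&7&8&9&10&11&11\\
M(K)&2&6&12&60&360&360&720&2520&20160&29120&29120\\
\bigl\lfloor\frac{p^2(p^2-1)}{K-1}\bigr\rfloor
&12&36&200&588&2420&4732&11890&16245&31034&70644&92256
\end{array}$
\medskip
\caption{The primes $p\le31$.}\label{small}
\end{table}

So $p\ge37$. Being a $p'$-group, $H$ embeds in $\GL_n(\C)$. Put $y=c+r-2$, so
that $y<2\sqrt p-1$ and $2y<p-1$. By Lemma~\ref{blich},
\[
p^n-1\le r(2n)^{c-1}\le(2n)^y,
\]
and in particular $y\ge1$. If $n\ge y$, then
\[
(2n)^y=(2y)^y\Bigl(1+\frac{n-y}{y}\Bigr)^y\le(2y)^y\,3^{n-y}\le(p-1)^n<p^n-1,
\]
which is impossible. Hence $n\le y-1<2\sqrt p-2$, and Lemma~\ref{degree} applies
with $\beta=\sqrt p$. It gives $|H|\le1+(c-1)p^{n-1}$. Since
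$r+(c-1)<2\sqrt{p-1}$, we have $r<p$ and $r(c-1)\le p-2$. Therefore
\[
p^n-1\le r|H|<p+(p-2)p^{n-1}<p^n-1,
\]
a contradiction. \qed

\section{Standard facts on principal blocks}\label{blocks}

Let $G^0$ be the set of $p$-regular elements of $G$. For a character $\psi$ of
$G$, the sum $I(\psi)=\sum_{g\in G^0}\psi(g)$ is a rational integer, and
$I(\psi^\sigma)=I(\psi)$. For $\chi\in\Irr(G)$ we have, by \cite[Chapter 3]{Nav},
\begin{equation}\label{crit}
\chi\in\Irr(B_0(G))\iff I(\chi)\ne0 .
\end{equation}
In particular, a character of $G/\zent G$ lies in the principal block of that
group if and only if its inflation lies in $B_0(G)$.

\begin{lem}\label{basic}
Let $N\trianglelefteq G$ and $P\in\Syl_p(G)$.
\begin{enumerate}
\item $\X(G/N)\subseteq\X(G)$, and $\X(G_1\times G_2)=\X(G_1)\times\X(G_2)$ for
all finite groups $G_1,G_2$.
\item If $P\le N$, then $M=N\cent GP$ is normal in $G$ and acts trivially on
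$\X(N)$. Moreover $\Irr(G/M)\subseteq\X(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from block domination \cite[p.~198]{Nav} and \eqref{crit}.

In (ii), $M$ is normal by the Frattini argument. For $g\in\cent GP$, Alperin's
theorem \cite{Alp} says that restriction is a bijection from
$\Irr(B_0(N\langle g\rangle))$ to $\Irr(B_0(N))$, so $g$ fixes every member of
$\X(N)$. Let $\chi\in\Irr(G/M)$. As $G/M$ is a $p'$-group, $\chi$ is
$\sigma$-fixed of $p'$-degree. Every class of $G$ of $p'$-size lies in $M$, so
the central characters of $\chi$ and $1_G$ are congruent modulo $p$.
\end{proof}

The next lemma is a version of \cite[Lemma 2.4]{RSV} with no hypothesis on
centralizers. For the height zero statement behind it, compare \cite{Mur}.

\begin{lem}\label{up}
Let $H\le G$ with $p\nmid|G:H|$. If $\theta\in\X(H)$, then $\theta^G$ has a
constituent in $\X(G)$.
\end{lem}

\begin{proof}
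For $\chi\in\Irr(B_0(G))$, comparing central characters gives
$I(\chi)\equiv\chi(1)|G^0|\pmod p$. If $P\in\Syl_p(G)$, then
$|G^0|\equiv|\cent GP^0|=|\cent GP:\zent P|\not\equiv0\pmod p$. Thus $\X(G)$
consists of the $\sigma$-fixed $\chi\in\Irr(G)$ with $p\nmid I(\chi)$, and
likewise for $H$. Hence $p$ does not divide
\[
|G:H|\,I(\theta)=I(\theta^G)=\sum_{\chi\in\Irr(G)}[\theta^G,\chi]\,I(\chi).
\]
The summands are constant on $\langle\sigma\rangle$-orbits, and these orbits
have $p$-power length. So the summand of some $\sigma$-fixed $\chi$ is prime to
$p$.
\end{proof}

\section{Simple groups}\label{simple}

In this section we keep the notation of Theorem~\ref{B} and assume that $Q$ is
not cyclic. We regard $\alt_5$ as $\PSL_2(4)$ and count the Tits group among the
sporadic groups.

\begin{lem}\label{altspor}
If $S$ is sporadic, or alternating of degree at least $6$, then $|\X(S)|>p$. If
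moreover $p\ge5$, then $s\ge p$.
\end{lem}

\begin{proof}
For sporadic $S$ only primes $p\le13$ occur. The character tables \cite{Atlas}
and \eqref{crit} give $|\X(S)|\ge2p$, and we have $|\Out(S)|\le2$.

Let $k(m,w)$ be the number of $m$-tuples of partitions of total size $w$. If
$n=\sum n_ip^i$ is the $p$-adic expansion of $n$, then by \cite{Ols} and the
rationality of the characters of $\sym_n$,
\begin{equation}\label{sym}
|\X(\sym_n)|=\prod_{i\ge1}k(p^i,n_i).
\end{equation}
Let $S=\alt_n$, so that $n\ge\max\{6,2p\}$. The product is at least
$k(p,2)=p(p+3)/2$ for odd $p$, and at least $8$ for $p=2$. So it exceeds $2p$.
The restriction to $S$ of a member of $\X(\sym_n)$ has at most two constituents,
and only one if $p=2$. These are therefore $\sigma$-fixed and lie in $\X(S)$.
Each $\sym_n$-orbit on $\Irr(S)$ lies under at most two characters, so there are
more than $p$ such orbits on $\X(S)$. Finally, $\Aut(S)=\sym_n$ if $p\ge5$.
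\end{proof}

\subsection{Semisimple characters}
Now let $S=G/\zent G$ with $G=\bG^F$, where $\bG$ is simple and simply connected
of rank $l$ in characteristic $q_0$, and $F$ is a Steinberg endomorphism. Let
$q$ be the absolute value of the eigenvalues of $F$ on the character group of an
$F$-stable maximal torus. Write $G^*$ for the dual group, $S^*=[G^*,G^*]$, and
$\widetilde S$ for the group of inner-diagonal automorphisms of $S$. Put
$d=|\zent G|=|G^*:S^*|=|\widetilde S:S|$. The rational Lusztig series
$\mathcal E(G,x)$, indexed by the semisimple classes of $G^*$, are disjoint and
stable under diagonal automorphisms.

The following is well known; the assertion about blocks goes back to Hiss
\cite{Hiss}.

\begin{lem}\label{ss}
Let $x\in S^*$ be semisimple. If $p\ne q_0$, assume that $x$ has order $p$ and
centralizes a Sylow $p$-subgroup of $G^*$. Then $\mathcal E(G,x)$ contains a
member of $\X(S)$.
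\end{lem}

\begin{proof}
We use these properties of the semisimple characters in $\mathcal E(G,x)$; see
\cite[Chapter 14]{DM} and \cite[\S15]{Bon}. They form one orbit under diagonal
automorphisms and have degree $|G^*:\cent{G^*}x|_{q_0'}$. Their sum $\psi$ is,
up to sign, an average of Deligne--Lusztig characters $R_\bT^\bG(\theta)$ with
$\theta$ of the same order as $x$. Exactly one of them, say $\chi$, occurs in
the Alvis--Curtis dual of a given Gelfand--Graev character $\Gamma$.

By hypothesis $p\nmid\chi(1)$. Since $x\in S^*$, the character $\chi$ is trivial
on $\zent G$ \cite[Lemma 4.4]{NT}. The values of $R_\bT^\bG(\theta)$ lie in
$\Q(\theta)$, and those of $\Gamma$ and its dual lie in the $q_0$th cyclotomic
field. So $\sigma$ fixes $\psi$ and the dual of $\Gamma$, and hence fixes $\chi$.

If $p=q_0$, every irreducible character of $S$ other than the Steinberg
character is in $B_0(S)$ \cite{Hum}. If $p\ne q_0$, the characteristic function
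$f$ of $G^0$ depends only on the semisimple part of its argument. By
\cite[Chapter 12]{DM}, and because $\theta^p=1$, we get
\[
[R_\bT^\bG(\theta),f]=[\theta,f_{\bT^F}]=1/|\bT^F|_p>0.
\]
Thus $I(\psi)\ne0$. As $I(\psi)$ is a multiple of $I(\chi)$, we conclude by
\eqref{crit}.
\end{proof}

\begin{lem}\label{defining}
If $p=q_0$, then $|\X(S)|>p$. If moreover $p\ge5$, then $s\ge p$.
\end{lem}

\begin{proof}
The simply connected group covering $S^*$ has $q^l$ semisimple classes
\cite[Theorem 3.7.6]{Car}, each stable under diagonal automorphisms. So $S^*$
contains at least $q^l/d$ semisimple classes of $G^*$. By Lemma~\ref{ss},
$\widetilde S$ has at least $q^l/d$ orbits on $\X(S)$. We have $q^l/d>p$, because
$d\le l+1$, $p\nmid d$, and $S$ is neither $\PSL_2(p)$ nor $\PSU_3(2)$.

Let $p\ge5$ and $q=p^f$. If $l=1$, then $f\ge2$ and $|\Out(S)|=2f$. Otherwise
$|\Out(S)|$ is at most $24f$ in type $\mathrm D_4$, and at most $2(l+1)f$ in the
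other types \cite[Theorem 2.5.12]{GLS}. In all cases
$s\ge q^l/|\Out(S)|\ge p^2/6>p-1$.
\end{proof}

\subsection{Unipotent characters}
Assume that $p\ne q_0$. Let $e$ be the order of $q$ modulo $p$ (modulo $4$ if
$p=2$), let $\bT$ be a Sylow $\Phi_e$-torus of $\bG$, and let
$\bL=\cent\bG\bT$. For Suzuki and Ree groups, $\Phi_e$ is to be read as the
polynomial $\Phi^{(p)}$ of \cite[\S8]{Mal07}. The relative Weyl group
$W=\norm G\bT/\bL^F$ is a complex reflection group, say of rank $n$, and the dual
group has an isomorphic relative Weyl group. These groups are listed in
\cite[\S3 and Tables 1, 3]{BMM}. We recall three standard facts. For Ree groups
at the primes $2$ and $3$, see also \cite{Ward,Mal90}.

\begin{itemize}
\item[(a)] If $p\nmid|W|$, then $p\nmid d$, and the Sylow $p$-subgroups of $G$
and $G^*$ are homocyclic of rank $n$ and lie in Sylow $\Phi_e$-tori. Fusion in
them is controlled by the relative Weyl group. (See \cite[\S25]{MT} and
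\cite[\S\S5, 8]{Mal07}.)

\item[(b)] The irreducible constituents $\gamma_\phi$ of $R_\bL^\bG(1)$ are
unipotent characters of $S$, labelled bijectively by $\phi\in\Irr(W)$
\cite[Theorem 3.2]{BMM}. Those in
$\mathcal U=\{\gamma_\phi:p\nmid\phi(1)\}$ have $p'$-degree
\cite[Corollary 6.6 and \S8]{Mal07} and lie in $B_0(S)$ \cite{BMM,Eng}. The
field of values of a unipotent character has $2$-power degree over $\Q$
\cite[\S5]{Geck}, so $\mathcal U\subseteq\X(S)$ if $p$ is odd.

\item[(c)] The only nontrivial orbits of $\Aut(S)$ on unipotent characters are
the pairs labelled by degenerate symbols for $\mathrm D_l(q)$ with $l>4$ even,
two triples for $\mathrm D_4(q)$, one pair for each of $\mathrm B_2(2^f)$ and
$\mathrm G_2(3^f)$, and eight pairs for $\mathrm F_4(2^f)$. (This is due to
Lusztig; see \cite[Theorem 4.5.11]{GM}.) The degree polynomials of the last
sixteen characters are divisible by $\Phi_4$ \cite[\S13.9]{Car}.
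\end{itemize}

Let $u$ be the number of $\Aut(S)$-orbits that meet $\mathcal U$. Put
$\varepsilon=2$ if $S=\mathrm D_4(q)$, and $\varepsilon=1$ otherwise.

\begin{lem}\label{weyl}
Let $p\ge5$. If $p$ divides $|W|$, then $u\ge p$. Otherwise $n\ge2$ and
$\varepsilon|W|\le u^n$.
\end{lem}

\begin{proof}
If $p\nmid|W|$, then $n\ge2$ by (a), since $Q$ is not cyclic. Note also that
$|\Irr_{p'}(\sym_j)|\ge p$ for $j\ge p$, by \eqref{sym}.

\smallskip
\emph{Classical types.} If $S=\mathrm D_4(q)$, then $(n,|W|,k(W))$ is
$(4,192,13)$ or $(2,16,10)$, and $u\ge k(W)-4$ by (c). This suffices. If $S$ is
linear or unitary with $W=\sym_{n+1}$, then $u=|\Irr_{p'}(W)|$. This is at least
$p$ if $p\le n+1$. Otherwise $u\ge n+1$, and $|W|\le(n+1)^n\le u^n$.

In the remaining cases $W$ is $\widehat W=\mathsf C_m\wr\sym_n$, where $m\ge2$
divides $2e$, or else $S$ has type $\mathrm D_l$ or ${}^2\mathrm D_l$ and $W$ is
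the subgroup $G(m,2,n)$ of index $2$ in $\widehat W$. We claim that
\[
2u\ge|\Irr_{p'}(\widehat W)|.
\]
If $W=\widehat W$, this holds because the orbits in (c) have length at most $2$.
If $W<\widehat W$, the two characters labelled by a degenerate symbol correspond
to $\widehat W$-conjugate characters of $W$ \cite[\S3]{BMM}. So $u$ is at least
the number of $\widehat W$-orbits on $\Irr_{p'}(W)$, and the claim follows.

If $p$ divides $|W|$, then $n\ge p$. As $\widehat W$ maps onto
$\mathsf C_m\times\sym_n$, we get $u\ge mp/2\ge p$. Otherwise, counting
$m$-tuples of partitions with one or two nonempty entries gives
\[
2u\ge k(m,n)\ge mn+\binom m2(n-1).
\]
Unless $m=n=2$, the right side is at least $m(n+1)$, whence
$|W|\le m^nn!\le(m(n+1)/2)^n\le u^n$. If $m=n=2$, then $u\ge3$ and $|W|\le8$.

\smallskip
\emph{Exceptional types.} We write $G_i$ for the Shephard--Todd groups. Suppose
that $p$ divides $|W|$. Since $e$ divides $p-1$, either $p=5$ and $W$ is $G_{31}$
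or $W(\mathrm E_6)$, or $p\in\{5,7\}$ and $W$ is $W(\mathrm E_7)$ or
$W(\mathrm E_8)$. The group $G_{31}$ maps onto $\sym_6$. The three Weyl groups
have, respectively, two characters of each of the degrees
\[
1,\,6,\,24;\qquad 1,\,27,\,216,\,512;\qquad 1,\,8,\,972,\,1296.
\]
So $u=|\Irr_{p'}(W)|\ge p$.

Suppose that $p\nmid|W|$. If $W$ is dihedral, its order is $12$ or $16$ and
$u\ge5$. Otherwise $W$ is one of the following groups $G_i$, where $h$ is the
largest of the $n$ reflection degrees, so that $|W|\le h^n$.
\[
\begin{array}{c|ccccccccccccccc}
i&4&5&8&9&10&12&16&25&26&28&31&32&35&36&37\\ \hline
h&6&12&12&24&24&8&30&12&18&12&24&30&12&18&30\\
k(W)&7&21&16&32&48&8&45&24&48&25&59&102&25&60&112
\end{array}
\]
By (c) we have $u=k(W)$, unless $S=\mathrm F_4(2^f)$ and $e\ne4$. In that case
$i\in\{5,28\}$ and $u\ge k(W)-8$. Thus $u\ge h$ throughout.
\end{proof}

\subsection{Part (i) of Theorem \ref{B}}
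By Lemmas~\ref{altspor} and~\ref{defining}, we may assume that $S$ is of Lie type
with $p\ne q_0$. Since $S^*$ is normal in $G^*$ and has order divisible by $p$,
it meets the centre of a Sylow $p$-subgroup of $G^*$ nontrivially. So
Lemma~\ref{ss} gives a member of $\X(S)$ that is not unipotent. It remains to
find $p$ unipotent members.

If $p=2$, then $\bL$ is a torus, and the trivial and Steinberg characters will
do. These are rational, and they lie in $\mathcal U$ because they occur in
$R_\bL^\bG(1)$ with multiplicity $\pm1$, while $\gamma_\phi$ occurs with
multiplicity $\pm\phi(1)$. If $p=3$, we need $|\Irr_{3'}(W)|\ge3$. When $3$
divides $|W|$, this follows by reducing $|W|=\sum\phi(1)^2$ modulo $3$. Otherwise
$n\ge2$ by (a), so $|W|>2$ and $k(W)\ge3$. \qed

\subsection{Part (ii) of Theorem \ref{B}}
Since $p\ge2\sqrt{p-1}+1$, the inequality is clear if $s\ge p$. By
Lemmas~\ref{altspor}, \ref{defining} and~\ref{weyl}, we may therefore assume that
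$S$ is of Lie type with $p\ne q_0$, $p\nmid|W|$ and $u<p$.

By (a), $Q$ lies in an $F$-stable maximal torus of the adjoint group, so
$\widetilde S=S\cent{\widetilde S}Q$. Hence $D$ is a section of
$\Aut(S)/\widetilde S$. That group is abelian, except for $S=\mathrm D_4(q)$,
when it is the direct product of $\sym_3$ and a cyclic group
\cite[Theorem 2.5.12]{GLS}. The ratio $|Y|/k(Y)$ of a finite group $Y$ does not
increase on passing to a section, so $|D|\le\varepsilon a$.

Again by (a), $G^*$ has at least $(p^n-1)/|W|$ classes of elements of order $p$,
and Lemma~\ref{ss} applies to all of them. So $\X(S)$ has at least this many
members that are not unipotent. By Lemma~\ref{basic}(ii), their $A$-orbits have
length at most $|D|$. Using Lemma~\ref{weyl} and $u<p$, we obtain
\[
s\ge u+\frac{p^n-1}{\varepsilon a|W|}\ge u+\frac{p^n-1}{au^n}
\ge u+\frac{p^2-1}{au^2}.
\]
Two applications of the inequality of arithmetic and geometric means give
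\[
\frac at+t(s-1)\ge u-1+\frac{2\sqrt{p^2-1}}{u}
\ge2\Bigl(2\sqrt{p^2-1}\Bigr)^{1/2}-1 .
\]
Since $2\sqrt{p^2-1}\ge2p-1\ge(\sqrt{p-1}+1)^2$, the proof is complete. \qed

\section{Cyclic Sylow subgroups}\label{cyclic}

Only the classical theory of cyclic blocks is needed here. The count below is
known; compare \cite[Theorem 3.4]{Nav04}.

\begin{lem}\label{dade}
Let $G$ be a finite group with a cyclic Sylow $p$-subgroup $P>1$, and let
$e=|\norm GP:\cent GP|$. Then $e$ divides $p-1$, the group
$\norm GP/\Phi(P)\mathbf O_{p'}(\norm GP)$ is the Frobenius group
$\mathsf C_p\rtimes\mathsf C_e$, and
\[
|\X(G)|=e+\frac{p-1}{e}\ge2\sqrt{p-1}.
\]
At least $e$ members of $\X(G)$ are invariant under $\Aut(G)$.
\end{lem}

\begin{proof}
The first two assertions hold because
$\cent GP=P\times\mathbf O_{p'}(\norm GP)$ and the $p'$-group
$E=\norm GP/\cent GP$ acts faithfully on $P/\Phi(P)$.

By Dade \cite{Dade}, all irreducible characters of $B_0(G)$ have $p'$-degree.
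There are $e$ nonexceptional ones, which are $p$-rational, and one exceptional
character $\chi_\Lambda$ for each $E$-orbit $\Lambda$ on
$\Irr(P)\setminus\{1_P\}$. The $\chi_\Lambda$ agree on $G^0$. On an element with
$p$-part $x\in P\setminus\{1\}$, the value of $\chi_\Lambda$ is
$\pm\sum_{\lambda\in\Lambda}\lambda(x)$, with a sign independent of $\Lambda$.
Hence $\sigma$ fixes $\chi_\Lambda$ if and only if it stabilizes $\Lambda$. As
$p\nmid|\Lambda|$, this happens exactly when $\sigma$ fixes some
$\lambda\in\Lambda$, that is, when $\lambda^p=1_P$. There are $(p-1)/e$ such
orbits.

By Green's walk around the Brauer tree \cite{Green}, each nonexceptional
character is afforded by a Heller translate of the trivial lattice. These
translates are invariant under $\Aut(G)$, by the uniqueness of minimal projective
resolutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(iii)]
By the Frattini argument, $D$ is a quotient of the abelian group
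$\norm AQ/\cent AQ$, so $|D|=a$. Let $e=|\norm SQ:\cent SQ|$.
Lemmas~\ref{dade} and~\ref{basic}(ii) give $s\ge e+(p-1)/(ea)$. This number
exceeds $1$ and is at least $2\sqrt{(p-1)/a}$.
\end{proof}

\section{Proof of Theorem A}\label{main}

\begin{thm}\label{noncyclic}
Let $G$ be a finite group. If $P\in\Syl_p(G)$ is not cyclic, then
$|\X(G)|\ge2\sqrt{p-1}+1$.
\end{thm}

\begin{proof}
Take a counterexample $G$ of least order, and let $N$ be any minimal normal
subgroup of $G$.

\medskip
\emph{Step 1: $P\le N$. In particular $\mathbf O_{p'}(G)=1$.}
\medskip

Since $\X(G/N)\subseteq\X(G)$, minimality shows that $P/(P\cap N)$ is cyclic.
Hence $P\cap N\not\le\Phi(P)$, and some
$\lambda\in\Irr(P/\Phi(P))\subseteq\X(P)$ is nontrivial on $P\cap N$. By
Lemma~\ref{up}, some $\chi\in\X(G)$ lies over $\lambda$, and $N$ is not in its
kernel. If $p$ divided $|G:N|$, Lemma~\ref{dade} would give
$|\X(G)|\ge|\X(G/N)|+1\ge2\sqrt{p-1}+1$.

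\medskip
\emph{Step 2: $N$ is not abelian.}
\medskip

Otherwise $N=P=\cent GP$ is elementary abelian, and $G=P\rtimes H$ with $H$ a
$p'$-group acting faithfully. Then $G$ has only one block
\cite[Theorem 10.20]{Nav}. Its irreducible characters have $p'$-degree by It\^o's
theorem, and they are $\sigma$-fixed because $p^2$ does not divide the exponent
of $G$. So $|\X(G)|=k(G)$, contrary to Theorem~\ref{affine}.

\medskip
Write $N=S_1\times\dots\times S_t$, where the $S_i$ are the $G$-conjugates of a
nonabelian simple group $S=S_1$. Put $Q=P\cap S$ and $M=N\cent GP$. Let $\omega$
be the number of $G$-orbits on $\X(N)\setminus\{1_N\}$. By Lemma~\ref{up}, each
of these orbits lies under a member of $\X(G)$. Together with Clifford's theorem
and Lemma~\ref{basic}(ii), this gives
\begin{equation}\label{count}
|\X(G)|\ge k(G/M)+\omega .
\end{equation}

\medskip
\emph{Step 3: $p\ge5$.}
\medskip

If $p\le3$, then $|\X(G)|\le p$, as $G$ is a counterexample. On the other hand
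$|\X(N)|=|\X(S)|^t>p$. This follows from Theorem~\ref{B}(i) if $Q$ is not cyclic,
and from $t\ge2$ and Lemma~\ref{dade} if it is. Now \eqref{count} shows that
$k(G/M)\le2$, so $c=|G:M|$ equals $k(G/M)$. As $M$ acts trivially on $\X(N)$, we
get $|\X(G)|\ge c+p/c>p$, a contradiction.

\medskip
\emph{Final step.}
Let $H=\norm GS$ and $A=H/\cent GS$, and define $D$, $a$ and $s$ as in
Theorem~\ref{B}. Since $\cent GP$ centralizes $Q>1$, it normalizes $S$. Thus
$M\le H$, and $H/M$ maps onto $D$. As $|G:H|=t$, each class of $G/M$ contains at
most $t$ classes of $H/M$. If $t>1$, some class of $G/M$ misses the proper
subgroup $H/M$. Hence
\[
k(G/M)\ge a/t,\qquad\text{and}\qquad k(G/M)\ge a/t+1\ \text{ if }t>1.
\]

Conjugating the factors of $\theta_1\times\dots\times\theta_t\in\X(N)$ into $S$
produces a well-defined multiset of $t$ orbits of $A$ on $\X(S)$. This multiset
is constant on $G$-orbits, and every multiset occurs. Counting those with one or
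two distinct members, we find
\[
\omega\ge s-1+(t-1)\binom s2\ge t(s-1).
\]

If $Q$ is not cyclic, then \eqref{count} and Theorem~\ref{B}(ii) show that $G$ is
not a counterexample. So $Q$ is cyclic, $t\ge2$ and $s\ge2$. From
$s-1+\binom s2\ge s^2/2$ and $\binom s2\ge s^2/4$ we get $\omega\ge ts^2/4$. By
\eqref{count} and Theorem~\ref{B}(iii),
\[
|\X(G)|\ge1+\frac at+\frac{ts^2}{4}\ge1+s\sqrt a\ge1+2\sqrt{p-1}.
\]
This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $P$ is not cyclic, Theorem~\ref{noncyclic} gives
$|\X(G)|\ge2\sqrt{p-1}+1>\lceil2\sqrt{p-1}\rceil$. So the inequality is strict,
and (ii) fails.

Let $P$ be cyclic, and put $e_0=|\norm GP:\cent GP|$. By Lemma~\ref{dade}, the
integer $|\X(G)|=e_0+(p-1)/e_0$ is at least $\lceil2\sqrt{p-1}\rceil$, and the
group in (iii) is $\mathsf C_p\rtimes\mathsf C_{e_0}$. If equality holds, then
(i)--(iii) are true with $e=e_0$. Conversely, (iii) forces
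$e_0\in\{e,(p-1)/e\}$, and then (i) gives equality.
\end{proof}

\end{document}
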